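\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{{\rm id}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\FPdim}{{\rm FPdim}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Fun}{{\rm Fun}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Det}{{\rm Det}}
\newcommand{\sRep}{{\rm sRep}}
\newcommand{\rev}{{\rm rev}}
\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
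\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\be}{{\bf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Braided categories with given fusion rules]{On the dimension of finite braided tensor categories with given fusion rules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the fusion rules of a finite braided tensor category over $\CC$ bound its Frobenius-Perron dimension away from the prime $2$. Namely, the dimension divides a power of $2$ times an integer which depends only on the Grothendieck ring. In particular, the odd part of the dimension of a finite dimensional quasitriangular Hopf algebra $H$ is bounded in terms of the dimension of $H/{\rm Rad}(H)$. We deduce a rank finiteness theorem, up to powers of $2$, for non-degenerate braided categories in which the composition factors of the projective cover of the unit have bounded dimension. The categories with a Lagrangian subcategory $\sRep(W)$ show that the power of $2$ cannot be omitted in either result.
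\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

There are two natural ways to measure a finite tensor category $\C$. One can count its simple objects with their dimensions, or one can take into account the projective covers $P(X)$ as well. This gives the numbers
$$\|\C\|:=\sum_{X\in\Irr(\C)}\FPdim(X)^2$$
and
$$\FPdim(\C)=\sum_{X\in\Irr(\C)}\FPdim(X)\FPdim(P(X)).$$
For the representation category of a Hopf algebra $H$ they are $\dim(H/{\rm Rad}(H))$ and $\dim(H)$. The first one depends only on the fusion rules, and it is natural to ask to what extent it controls the second.

For fusion categories the two numbers coincide. In the braided case much more is true: there are only finitely many braided fusion categories with a given number of simple objects. This is the rank finiteness theorem of Bruillard, Ng, Rowell and Wang \cite{BNRW}, as extended by Jones, Morrison, Nikshych and Rowell \cite{JMNR}.

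Without semisimplicity, finiteness fails. Let $W$ be a purely odd supervector space of dimension $w$. Gelaki and Sebbag \cite{GS} classified the non-degenerate braided categories $\C$ which contain $\sRep(W)$ as a Lagrangian subcategory (see also \cite{CKWZ} for the centers $\Z(\sRep(W))$). For every $w$, such a category has at most $4$ simple objects, while $\FPdim(\C)=4^{w+1}$. Moreover, $\C$ has a $\ZZ/2\ZZ$-grading whose identity component $\C_0$ satisfies $\|\C_0\|=2$ and $\FPdim(\C_0)=2^{2w+1}$.

In these families only the power of $2$ grows. Our goal is to show that the same is true in {\em every} family of finite braided tensor categories with fixed fusion rules. Divisibility is always meant in the ring of algebraic integers.

\begin{theorem}\label{main}
For every positive integer $n$ there is a positive integer $c(n)$ with the following property. If $\B$ is a finite braided tensor category over $\CC$ with $\|\B\|\le n$, then $\FPdim(\B)$ divides $2^ec(n)$ for some $e\ge 0$.
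\end{theorem}

We do not assume that $\B$ is non-degenerate, pivotal, unimodular or integral, nor that tensor products of simple objects are semisimple. The following is a special case.

\begin{corollary}\label{hopf}
Let $H$ be a finite dimensional quasitriangular Hopf algebra, or quasi-Hopf algebra, over $\CC$. If $\dim(H/{\rm Rad}(H))\le n$ then the odd part of $\dim(H)$ divides $c(n)$.
\end{corollary}

Combining Theorem \ref{main} with \cite{JMNR}, we obtain a non-semisimple form of rank finiteness, in which most simple objects may have arbitrary dimension.

\begin{theorem}\label{rank}
For all positive integers $r,b$ there is a positive integer $c(r,b)$ with the following property. Let $\C$ be a finite non-degenerate braided tensor category over $\CC$ with at most $r$ simple objects, such that every composition factor of $P(\be)$ has Frobenius-Perron dimension at most $b$. Then $\FPdim(\C)$ divides $2^ec(r,b)$ for some $e\ge 0$.
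\end{theorem}

Both non-degenerate braided fusion categories and the categories of \cite{GS} satisfy the hypothesis with $b=1$.

Some cases of Theorem \ref{main} follow from earlier work. For symmetric categories it is a consequence of Deligne's theorem \cite{De}, and pointed braided categories were studied by Bontea and Nikshych \cite{BN}. If $\B$ has a simple projective object $V$ then $P(\be)$ is a direct summand of $V\ot V^*$, and hence $\FPdim(\B)\le\|\B\|^2$. Such an object exists when $\B$ is non-degenerate and pivotal, by Gainutdinov and Runkel \cite{GR}, and when $\FPdim(\B)$ has odd norm, by Etingof, Gelaki, Nikshych and Ostrik \cite{EGNO2}. The difficulty is thus with categories like $\C_0$, which have no simple projective object, and for which no structure theory is available in general.

Let us describe the proof. We first pass to a modular category $\C$ and a subcategory $\D\subset\C$ with $\|\D\|$ bounded, whose centralizer is a symmetric fusion category. The category $\C$ has a distinguished simple projective object $Q$, the Frobenius-Perron object of \cite{EGNO2} (see also \cite{EN}). It may be very large, but $Q^*\ot Q$ lies in $\D$. By computing the trace of a rotation in two ways, we show that for every {\em even} $k$, certain modified traces of the $k$-th power of the twist are divisible by $\sqrt{\FPdim(\C)}$, up to a bounded factor. On residue classes these traces are polynomials in $k$. For an odd prime $p$, we can therefore let $k$ tend to $1$ $p$-adically through even values. The limit is a Gauss sum, which we compute from the fusion rules and twists of $\D$. The prime $2$ is exceptional precisely because even integers cannot tend to $1$ $2$-adically.

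Our trace formula is a non-semisimple version of the formulas of Bantay \cite{Ba} and Ng and Schauenburg \cite{NS} for Frobenius-Schur indicators. We also use Etingof's determinant proof of Vafa's theorem \cite{E}.

The paper is organized as follows. Section \ref{prelim} collects preliminaries on centralizers, twists and modular categories. In Section \ref{traces} we prove the two arithmetic facts that we need, on Gauss sums and on traces of rotations. Section \ref{modular} treats the modular case (Theorem \ref{modthm}). Theorems \ref{main} and \ref{rank} are proved in Sections \ref{proofmain} and \ref{proofrank}.

\begin{remark}
Our results fall short of full rank finiteness. We do not know how to remove the dependence on $b$ in Theorem \ref{rank}, or the braiding in Theorem \ref{main}. We also do not prove that a large power of $2$ must come from a subcategory $\sRep(W)$, although we expect this to be so. Characteristic $0$ is necessary, as the representation categories of $p$-groups in characteristic $p$ show.
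\end{remark}

\section{Preliminaries}\label{prelim}

We work over $\CC$, and use \cite{EGNO} as a general reference. Tensor subcategories are full and closed under subquotients.

\subsection{Grothendieck groups}\label{groth}
Let $\C$ be a finite braided tensor category, and write $d_X:=\FPdim(X)$. Let $\Gr(\C)$ be its Grothendieck ring, and $K_0(\C)$ the free abelian group on the indecomposable projective objects. We often write $X$ for the class of an object $X$, and a subscript $\CC$ denotes extension of scalars. The group $K_0(\C)$ is a $\Gr(\C)$-module, and the perfect pairing $\la X,P\ra:=\dim\Hom(P,X)$ satisfies
\begin{equation}\label{pairing}
\la xy^*,v\ra=\la x,vy\ra,\qquad x,y\in\Gr(\C),\ v\in K_0(\C).
\end{equation}
Here $*$ is the linear involution given by duality. In particular this module is determined by the based ring $\Gr(\C)$.

If $\|\C\|\le n$ then the rank and the structure constants of $\Gr(\C)$ are at most $n$. Hence there are only finitely many possibilities for $\Gr(\C)$.

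The regular element $R_\C:=\sum_{X\in\Irr(\C)}d_XP(X)\in\Gr(\C)_\CC$ satisfies $XR_\C=d_XR_\C$. Set
$$\varepsilon_\C:=R_\C/\FPdim(\C).$$
This is the unique element with $X\varepsilon_\C=d_X\varepsilon_\C$ for all $X$ and $\FPdim(\varepsilon_\C)=1$, since any two such elements are equal to their product. Thus $\varepsilon_\C=\varepsilon_\C^*$ is an idempotent which depends only on the based ring $\Gr(\C)$, and its coefficients lie in the field generated by the $d_X$.

\subsection{Centralizers of symmetric subcategories}\label{central}
Let ${\rm s}_{X,Y}:={\rm c}_{Y,X}{\rm c}_{X,Y}$ be the squared braiding, and let $\D'$ denote the centralizer of a tensor subcategory $\D\subset\C$. If $\C$ is non-degenerate then, by \cite{Sh1},
\begin{equation}\label{shimizu}
\D''=\D\quad\text{and}\quad\FPdim(\D)\FPdim(\D')=\FPdim(\C).
\end{equation}
In this case $\C$ is factorizable \cite{Sh1}, hence unimodular \cite[Proposition 8.10.10]{EGNO}. Drinfeld centers are non-degenerate.

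Let $\E\subset\C$ be a symmetric tensor subcategory. By \cite{De}, we have $\E\cong\sRep(G\ltimes W,u)$ for a finite group $G$ and a purely odd $G$-module $W$. We call $\E_0:=\sRep(G,u)$ the {\em semisimple part} of $\E$. The coend
$$L_\E=\int^{U\in\E}U^*\ot U=\Fun(G)\ot\wedge W^*$$
is the algebra of functions on $G\ltimes W$. It acts naturally on every $X\in\C$, via the morphisms $({\rm ev}_U\ot\id_X)(\id_{U^*}\ot{\rm s}_{U,X})$. An object $X$ centralizes $\E$ (respectively, $\E_0$) if and only if $L_\E$ (respectively, $\Fun(G)$) acts on $X$ through the counit.

For a central element $z\in G$, the delta function $\delta_z\in\Fun(G)$ is an invariant idempotent. It therefore defines an idempotent natural endomorphism of $\id_\C$. If $z^2=1$, this is the projection onto the summand of $X$ on which ${\rm s}_{U,X}=z|_U\ot\id_X$ for all $U\in\E_0$.

Part (2) of the next lemma generalizes \cite[Proposition 3.2]{GS}.

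\begin{lemma}\label{blocks}
The following hold:
\begin{enumerate}
\item $\E_0'$ is a sum of blocks of $\C$. In particular it contains the projective covers in $\C$ of its simple objects.
\item Every simple object of $\E_0'$ belongs to $\E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The objects of $\E_0'$ are those on which $\delta_1$ acts as the identity.

(2) On a simple object $X\in\E_0'$ the algebra $L_\E$ acts through $\delta_1L_\E\cong\wedge W^*$. The augmentation ideal $I$ of this algebra is nilpotent, so the subobject $IX\subset X$ is proper. Hence $IX=0$.
\end{proof}

\subsection{The order of the twist}
Let $\D$ be a finite ribbon category with twist $\theta$. For simple $X$ we view $\theta_X$ as a scalar. We need the following form of Vafa's theorem; the method is that of \cite{E}.

\begin{lemma}\label{vafa}
There is a positive integer $\ell$, depending only on the based ring $\Gr(\D)$, such that $\theta_X^\ell=1$ for all $X\in\Irr(\D)$.
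\end{lemma}

\begin{proof}
Let $A$ be the ring generated by the $d_X$. We write the $A$-module $\CC^\times\ot_\ZZ A$ additively. For an automorphism $f$ of an object $Y$, set
$$\Det(f):=\sum_{X\in\Irr(\D)}\det\big(f\,|\,\Hom(P(X),Y)\big)\ot d_X.$$
Then $\Det(fg)=\Det(f)+\Det(g)$ and $\Det(f\ot\id_Z)=d_Z\Det(f)$, and $\Det$ is additive on short exact sequences. Hence $\alpha(X):=\Det(\theta_X)$ and $\beta(X,Y):=\Det({\rm s}_{X,Y})$ extend to $A$-linear and $A$-bilinear maps on $\Gr(\D)\ot A$. By the hexagon and balancing axioms,
\begin{align*}
\beta(XY,Z)&=d_Y\beta(X,Z)+d_X\beta(Y,Z),\\
\alpha(XY)&=d_Y\alpha(X)+d_X\alpha(Y)+\beta(X,Y).
\end{align*}
Choose a positive integer $\delta$ with $y:=\delta\varepsilon_\D\in\Gr(\D)\ot A$, and substitute $y$ for $Y$. As $Xy=d_Xy$ and $\FPdim(y)=\delta$, the first identity gives $\delta\beta=0$. The second then gives $\delta^2\alpha=0$. Thus $\theta_X\ot\delta^2d_X=0$ for simple $X$. Now $d_X$ divides a positive integer $h_X$ in $A$, and $\ZZ$ is a direct summand of the abelian group $A$. Therefore $\theta_X^{\delta^2h_X}=1$.
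\end{proof}

\subsection{Modular categories}\label{modcat}
By a {\em modular category} we mean a finite non-degenerate ribbon category $\C$, semisimple or not. Let $Z:=\End(\id_\C)$. For $z\in Z$ define $z^*\in Z$ by $(z^*)_X:=(z_{X^*})^*$, and for an object $Y$ define $\Phi(Y)\in Z$ by letting $\Phi(Y)_X$ be the partial trace of ${\rm s}_{X,Y}$ over $Y$. Then $\theta^*=\theta$, $\Phi(Y)^*=\Phi(Y^*)$, and
$$\Phi:\Gr(\C)_\CC\to Z$$
is an injective algebra homomorphism \cite{GR}.

The projective objects of $\C$ carry a nonzero {\em modified trace}, unique up to a scalar \cite{GKP,GR}. It is a family of cyclic linear maps $t_P:\End(P)\to\CC$, compatible with partial traces, and the pairings $(f,g)\mapsto t_P(fg)$ are non-degenerate. For $z\in Z$, the number $t_P(z):=t_P(z_P)$ is additive in $P$. So $t_v(z)$ makes sense for $v\in K_0(\C)_\CC$.

We use Lyubashenko's link calculus \cite{L1,L2}, in the form given to it in \cite{DGGPR}. Consider oriented framed links $\Lambda\subset S^3$ whose components are {\em blue}, colored by objects of $\C$ and possibly carrying coupons, or {\em red}, colored by a fixed nonzero integral of the coend of $\C$. Assume that some blue component is projective. Cutting it open and applying $t$ gives a number $F(\Lambda)$, which is an isotopy invariant of $\Lambda$.

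A red component may also be decorated by an element $z\in Z$, and the result is linear in $z$. Decorating by $\theta$ raises the framing by $1$, and decorating by $\Phi(Y)$ adds a blue meridian colored by $Y$. (Meridians have linking number $+1$.) Let $S(z)\in Z$ be obtained by encircling a strand with a $0$-framed red meridian decorated by $z$, and let $T(z):=\theta z$. We rescale the integral and $t$ so that the following hold \cite{L1,L2,DGGPR}:
\begin{enumerate}
\item[(F1)] $S^2(z)=z^*$, and $(ST)^3=\Delta\cdot\id_Z$ for a scalar $\Delta$.
\item[(F2)] $t_P(f\circ S(1)_P)=\Tr(f\,|\,\Hom(\be,P))$ for all projective $P$ and all $f\in\End(P)$.
\item[(F3)] Let ${\rm sign}(\Lambda)$ be the signature of the linking matrix of the red components. Then $\Delta^{-{\rm sign}(\Lambda)}F(\Lambda)$ depends only on the oriented $3$-manifold obtained by surgery on the red components, together with the blue link in it.
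\end{enumerate}
Property (F2) is the cutting property: $S(1)$ vanishes on $P(X)$ for $X\ne\be$, and maps $P(\be)$ onto its socle. By Lemma \ref{vafa}, the eigenvalues of $T$ are roots of unity. Taking determinants in (F1), we see that $\Delta$ is a root of unity too.

Two meridians of the same unknot are parallel. Hence, for $z\in Z$ and $f\in\End(P)$,
\begin{equation}\label{parallel}
t_P\big(f\circ S(z\Phi(Y))_P\big)=t_{P\ot Y}\big((f\ot\id_Y)\circ S(z)_{P\ot Y}\big).
\end{equation}
Define $\varphi:\Gr(\C)_\CC\to Z$ by $\varphi(x):=S\Phi(x^*)$. By (F1),
\begin{equation}\label{Sphi}
S\varphi(x)=\Phi(x),\qquad S\Phi(x)=\varphi(x^*).
\end{equation}
By (\ref{parallel}) and (F2), $t_P(f\circ\varphi(Y)_P)=\Tr(f\,|\,\Hom(Y,P))$. Since the socle of $P(X)$ is $X$ and $t$ is non-degenerate, it follows that
\begin{equation}\label{socle}
t_P(\varphi(x))=\la x,P\ra,\qquad z\varphi(Y)=z_Y\varphi(Y)\quad(z\in Z,\ Y\in\Irr(\C)).
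\end{equation}

Let $J\subset\Gr(\C)_\CC$ be the ideal spanned by the classes of projective objects. By \cite[Theorem 8.4]{GR} (see also \cite[Section 3]{EGNO2}), we have
\begin{equation}\label{higman}
\Phi(J)=\varphi(J).
\end{equation}
In particular $\varphi(J)$ is stable under $S$. It is stable under $T$ by (\ref{socle}).

\subsection{The Frobenius-Perron object}\label{fpobject}
Let $V$ be a simple projective object of a modular category $\C$. Let $e_V\in Z$ be the idempotent of the block formed by $V$, and let $m_V:=t_V(\id_V)\ne 0$. Then $e_V=m_V\varphi(V)$.

We recall two facts from \cite[Section 3]{EGNO2}. First, $\Phi(J^2)$ is spanned by the idempotents $e_V$. Second, there is a unique simple projective object $Q$ such that $\Phi(X)_Q=d_X\id_Q$ for all $X$, and
$$\Phi(R_\C)=Ne_Q,\qquad N:=\FPdim(\C).$$
It is called the {\em Frobenius-Perron object}. Applying $S$ to the last equality and using (\ref{Sphi}), we get
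\begin{equation}\label{SR}
\varphi(R_\C)=Nm_Q\Phi(Q).
\end{equation}
Now apply $t_Q$. The left hand side gives $\la R_\C,Q\ra=d_Q$, and the right hand side gives $Nm_Q^2d_Q$. Thus
\begin{equation}\label{mQ}
m_Q^2=1/N.
\end{equation}

\section{Gauss sums and traces of rotations}\label{traces}

In this section $\C$ is a modular category. Define its {\em Gauss element} by
$$\gamma:=\sum_{X\in\Irr(\C)}t_{P(X)}(\theta)X\in\Gr(\C)_\CC,$$
so that $\la\gamma,v\ra=t_v(\theta)$ for all $v\in K_0(\C)_\CC$.

\begin{lemma}\label{gauss}
The following hold:
\begin{enumerate}
\item $t_v(\theta\Phi(Y))=\theta_Y^{-1}\la\gamma,vY\ra$ for all $v\in K_0(\C)_\CC$ and $Y\in\Irr(\C)$.
\item $\chi(\gamma)$ is a root of unity for every character $\chi$ of the algebra $\Gr(\C)_\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the partial trace over $Y$ in $\theta_{P\ot Y}=(\theta_P\ot\theta_Y){\rm s}_{P,Y}$.

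(2) By (1), (\ref{pairing}), (\ref{Sphi}) and (\ref{socle}), for simple $Y$ we have
$$\la\gamma Y^*,P\ra=\theta_Yt_P(\theta\Phi(Y))=t_P(TST\varphi(Y)).$$
By linearity, $\la\gamma x,P\ra=t_P(TST\varphi(x^*))$ for every $x$. If $x\in J$ then $TST\varphi(x^*)$ lies in $\varphi(J)$, so by (\ref{socle}) it equals $\varphi(\gamma x)$. Using (F1), we obtain
$$\varphi(\gamma x)=TSTS^2\varphi(x)=\Delta S^{-1}T^{-1}S\varphi(x),\qquad x\in J.$$
Hence the eigenvalues of multiplication by $\gamma$ on $J$ are roots of unity.

It remains to see that $\chi(\gamma)$ is one of them. Since $\Phi$ is injective, $\chi$ extends to a character of $Z$. So there is a simple object $U$ with $\chi(x)=\Phi(x)_U$ for all $x$. By (\ref{higman}), $\varphi(P(U))=\Phi(y)$ for some nonzero $y\in J$. All composition factors of $P(U)$ lie in the block of $U$, so (\ref{socle}) gives $\Phi(x)\Phi(y)=\chi(x)\Phi(y)$. Thus $\gamma y=\chi(\gamma)y$.
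\end{proof}

When $\C$ is semisimple, the next proposition follows from the formula for generalized Frobenius-Schur indicators \cite{Ba,NS}.

\begin{proposition}\label{rotation}
Let $k\ge 1$, let $P$ be a projective object, and let $Y_1,Y_2$ be simple objects. Set $z_1:=\theta^k\Phi(Y_1)$ and $z_2:=\theta^{-k}\Phi(Y_2)$. Then
$$t_P\Big(S\big(S(z_1)S(z_2)\big)\Big)$$
is an algebraic integer.
\end{proposition}

\begin{proof}
This number is $F(\Lambda)$, where $\Lambda$ is the following link. Start with a $0$-framed red unknot $K$. Give it three meridians: a blue one colored by $P$, and two red ones $K_1,K_2$ with framings $k,-k$. Finally, give $K_i$ a blue meridian colored by $Y_i$.

Surgery on $K$ produces $S^2\times S^1$, in which the three meridians of $K$ become fibers $\{{\rm pt}\}\times S^1$. Surgery on $K_1,K_2$ then produces the Seifert manifold over $S^2$ with invariants $(k,1),(k,-1)$, in which the component $P$ is a regular fiber. As the surgeries are integral, the components $Y_1,Y_2$ are isotopic to the cores of the two solid tori glued in. This Seifert manifold is the mapping torus of the rotation of $S^2$ through the angle $2\pi/k$, and the two cores are the orbits of the poles.

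Thus the surgered manifold is again $S^2\times S^1$, and the blue link is the closure of a framed braid $\beta$ on $k+2$ strands, in which $k$ strands make $1/k$ of a turn around a further strand. We view $\beta$ as an automorphism of the projective object
$$X:=\widetilde Y_1\ot\widetilde P^{\ot k}\ot\widetilde Y_2,$$
where a tilde denotes the object or its dual, according to the orientation of the strand. The same manifold and link are obtained by surgery on the $0$-framed axis of $\beta$. So by (F3) and (F2), up to a power of the root of unity $\Delta$,
$$F(\Lambda)=t_X(\beta\circ S(1)_X)=\Tr(\beta\,|\,\Hom(\be,X)).$$

Whatever the framings are, $\beta^k$ is the product of $(\theta_{\widetilde Y_1\ot\widetilde P^{\ot k}})^{\pm1}\ot\id$ and of powers of the twists on the individual strands. These automorphisms commute, and their eigenvalues are roots of unity by Lemma \ref{vafa}. Hence the eigenvalues of $\beta$ are roots of unity, and the claim follows.
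\end{proof}

\section{The modular case}\label{modular}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{modthm}
For every $n$ there is a positive integer $c_0(n)$ with the following property. Let $\C$ be a modular category, and let $\M\subset\C$ be a symmetric fusion subcategory with $\|\M'\|\le n$. Then $\FPdim(\C)$ divides $2^ec_0(n)$ for some $e\ge 0$.
\end{theorem}

Retain the notation of \ref{modcat} and \ref{fpobject}. Write $\M=\sRep(G,u)$ and $\D:=\M'$. We have $\M\subset\D$, so $|G|\le n$. By (\ref{shimizu}), $N=|G|\FPdim(\D)$. By Lemma \ref{blocks}, $\D$ is a sum of blocks of $\C$, so $K_0(\D)\subset K_0(\C)$, and $R_\D$ is the component of $R_\C$ in $\D$.

The ribbon structure of $\C$ restricts to $\M$. Hence there is a central element $\sigma\in G$ with $\sigma^2=1$, such that the pivotal trace of $g\in G$ on $U\in\M$ is $\Tr(\sigma g\,|\,U)$. In particular $\dim(U)=\pm d_U$ for simple $U$. Also, $\theta|_\M$ is a tensor automorphism of $\id_\M$, and $\theta_U=\pm1$. Set
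$$\mu:=\sum_{U\in\Irr(\M)}\dim(U)U\in\Gr(\M).$$
The endomorphism $\Phi(U)$ is the action of the class function $g\mapsto\Tr(\sigma g\,|\,U)$ (see \ref{central}). So the orthogonality relations for $G$ give
\begin{equation}\label{projectors}
\Phi(\mu)=|G|\delta_1,\qquad\Phi(\varepsilon_\M)=\delta_\sigma.
\end{equation}

\begin{lemma}\label{sector}
The following hold:
\begin{enumerate}
\item ${\rm s}_{U,Q}=\pm\id$ for every $U\in\Irr(\M)$. In particular $Q^*\ot Q\in\D$.
\item The coefficient of $Q$ in $\mu Q\in\Gr(\C)$ is $1$.
\item For every even $k$, we have $S(\theta^{-k}\Phi(\varepsilon_\D))=\theta_Q^{-k}m_Q\Phi(\mu Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\Phi(\varepsilon_\M)_Q=\FPdim(\varepsilon_\M)\id_Q=\id_Q$. So by (\ref{projectors}), ${\rm s}_{U,Q}$ is the scalar by which $\sigma$ acts on $U$.

(2), (3) The idempotent $\varepsilon_\D$ lies in $J$, hence in $J^2$. Therefore $\Phi(\varepsilon_\D)=\sum_{V\in\V}e_V$ for a set $\V$ of simple projective objects, and $Q\in\V$ since $\FPdim(\varepsilon_\D)=1$. By (\ref{Sphi}),
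$$\varphi(\varepsilon_\D)=S\Phi(\varepsilon_\D)=\Phi\Big(\sum_{V\in\V}m_VV\Big).$$
On the other hand, $\varphi(R_\D)=\delta_1\varphi(R_\C)$ by (\ref{socle}). So (\ref{SR}) and (\ref{projectors}) give
$$\varphi(\varepsilon_\D)=\frac{\Phi(\mu)\varphi(R_\C)}{|G|\FPdim(\D)}=m_Q\Phi(\mu Q).$$
As $\Phi$ is injective, we get $\sum_{V\in\V}m_VV=m_Q\mu Q$, which proves (2).

It also shows that every $V\in\V$ is a direct summand of $U\ot Q$ for some simple $U\in\M$. By (1), the twist of $U\ot Q$ is the scalar $\pm\theta_Q$. Thus $\theta^{-k}\Phi(\varepsilon_\D)=\theta_Q^{-k}\Phi(\varepsilon_\D)$ for even $k$, and (3) follows.
\end{proof}

Define an element of $K_0(\D)$ by
$$\pi:=[Q^*\ot Q]\,\mu=\sum_{X\in\Irr(\D)}\pi_XP(X).$$
Its coefficients are the integers
$$\pi_X=\sum_{U\in\Irr(\M)}\dim(U)\dim\Hom(Q,Q\ot X\ot U^*).$$
The multiplicity of $Q$ in $Q\ot X\ot U^*$ is at most $d_Xd_U$. Together with Lemma \ref{sector}(2), this gives
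\begin{equation}\label{pibound}
|\pi_X|\le|G|d_X\le n^2,\qquad\pi_\be=1.
\end{equation}
Fix a positive integer $\delta$, depending only on $\Gr(\D)$, such that the coefficients of $\delta\varepsilon_\D$ are algebraic integers (see \ref{groth}).

\begin{proposition}\label{even}
For every even $k\ge 2$ and every simple object $Y$, the number $\delta m_Q\,t_\pi(\theta^k\Phi(Y))$ is an algebraic integer.
\end{proposition}

\begin{proof}
Let $z_1:=\theta^k\Phi(Y^*)$ and $z_2:=\theta^{-k}\Phi(\delta\varepsilon_\D)$. By Proposition \ref{rotation} and linearity, $t_{Q^*}(S(S(z_1)S(z_2)))$ is an algebraic integer. By Lemma \ref{sector}(3), (\ref{parallel}) and (F1), it equals
$$\delta\theta_Q^{-k}m_Q\,t_{Q^*}\Big(S\big(S(z_1)\Phi(\mu Q)\big)\Big)=\delta\theta_Q^{-k}m_Q\,t_\pi(z_1^*).$$
Since $z_1^*=\theta^k\Phi(Y)$ and $\theta_Q$ is a root of unity, we are done.
\end{proof}

By Lemma \ref{vafa}, there is an even integer $\ell$, depending only on $n$, such that $\theta_X^\ell=1$ for all $X\in\Irr(\D)$. Choose an integer $k_0$ which is divisible by the $2$-part of $\ell$ and is congruent to $1$ modulo the odd part of $\ell$. Set
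$$v:=\sum_{X\in\Irr(\D)}\theta_X^{k_0-1}\pi_XP(X)\in K_0(\D)_\CC.$$
By (\ref{pibound}), $v\ne 0$, and there are only finitely many possibilities for the pair $(\Gr(\D),v)$ once $n$ is given.

\begin{proposition}\label{limit}
Let $p$ be an odd prime, and let $|\cdot|_p$ be any extension of the $p$-adic absolute value to the field $\CC$. Then for every $Y\in\Irr(\D)$,
$$\big|\delta m_Q\la\gamma,vY\ra\big|_p\le 1.$$
\end{proposition}

\begin{proof}
On $P(X)$ the twist has the form $\theta_X\exp(\nu_X)$ with $\nu_X$ nilpotent. Hence
$$t_{P(X)}(\theta^k\Phi(Y))=\theta_X^kf_X(k),\qquad k\in\ZZ,$$
for a polynomial $f_X$ with complex coefficients. Since $p$ is odd, the Chinese remainder theorem provides positive integers $k_j$ with
$$k_j\equiv k_0\pmod\ell,\qquad k_j\equiv 1\pmod{p^j}.$$
They are even, and $f_X(k_j)$ converges to $f_X(1)$ with respect to $|\cdot|_p$. Therefore $t_\pi(\theta^{k_j}\Phi(Y))$ converges to
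$$\sum_X\pi_X\theta_X^{k_0}f_X(1)=t_v(\theta\Phi(Y))=\theta_Y^{-1}\la\gamma,vY\ra,$$
where the last equality is Lemma \ref{gauss}(1). The claim now follows from Proposition \ref{even}, as algebraic integers have absolute value at most $1$.
\end{proof}

We do not know the coefficients of $\gamma$, only its values at characters. So we finish by choosing a combination of the $Y$ for which only a character value appears.

\begin{proof}[Proof of Theorem \ref{modthm}]
The module over the commutative algebra $\Gr(\D)\ot\overline{\mathbb Q}$ generated by $v$ is nonzero and finite dimensional. So it contains a nonzero common eigenvector $vy$. After rescaling, we may assume that the coefficients of $y$ are algebraic integers. By (\ref{pairing}), there is a character $\chi$ of $\Gr(\D)_\CC$ such that
$$\la x,vy\ra=a\chi(x),\qquad x\in\Gr(\D)_\CC,$$
where $a:=\la\be,vy\ra$ is a nonzero algebraic integer. We make the choice of $y$ once for each of the finitely many pairs $(\Gr(\D),v)$. Then $\delta a$ belongs to a finite set depending only on $n$.

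Let $\gamma_\D$ be the component of $\gamma$ in $\Gr(\D)_\CC$, so that $\la\gamma,vy\ra=a\chi(\gamma_\D)$. We claim that $\chi(\gamma_\D)$ is a root of unity. Consider
$$\eta:=\frac1{|G|}\sum_{U\in\Irr(\M)}\theta_U\dim(U)U.$$
This is the self-dual idempotent of $\Gr(\M)_\CC$ attached to the character $U\mapsto\theta_U\dim(U)$. For every projective $P\in\C$, (\ref{projectors}) and Lemma \ref{gauss}(1) give
$$\la\gamma_\D,P\ra=\frac1{|G|}t_P(\theta\Phi(\mu))=\la\gamma,P\eta\ra=\la\gamma\eta,P\ra.$$
Thus $\gamma_\D=\gamma\eta$.

Next, let $X\in\Irr(\D)$ and $U\in\Irr(\M)$. Since $U$ centralizes $\D$, every direct summand $P(X_1)$ of $P(X)\ot U$ has $\theta_{X_1}=\theta_X\theta_U$. As $k_0-1$ is odd, $\theta_{X_1}^{k_0-1}=\theta_X^{k_0-1}\theta_U$. Writing $Q^*\ot Q=\bigoplus_Xn_XP(X)$, we obtain
$$v=|G|\Big(\sum_X\theta_X^{k_0-1}n_XP(X)\Big)\eta.$$
Hence $v\eta=v$, and so $\chi(\eta)=1$. Extend $\chi$ to a character of the finite dimensional commutative algebra $\Gr(\C)_\CC$. Then $\chi(\gamma_\D)=\chi(\gamma)$, which is a root of unity by Lemma \ref{gauss}(2). This proves the claim.

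Proposition \ref{limit} now gives $|\delta am_Q|_p\le 1$. By (\ref{mQ}), this says that the algebraic number $(\delta a)^2/N$ is integral at every prime not lying over $2$. Thus $N$ divides $2^e(\delta a)^2$ for some $e$. It remains to let $c_0(n)$ be a positive integer divisible by all the finitely many possible values of $(\delta a)^2$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proofmain}

We reduce to Theorem \ref{modthm} by means of two constructions.

Let $\B$ be a finite braided tensor category, let $\E$ be its M\"uger center, and let $\E_0$ be the semisimple part of $\E$. View $\B$ and $\B^\rev$ as subcategories of $\Z(\B)$, and let $\overline\B$ be the centralizer of $\E_0$ in $\Z(\B)$.

\begin{lemma}\label{bar}
The braided category $\overline\B$ is unimodular, and
$$\|\overline\B\|\le\|\B\|^2,\qquad\FPdim(\overline\B)=\FPdim(\B)^2/\FPdim(\E_0).$$
\end{lemma}

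\begin{proof}
By Lemma \ref{blocks}(1), $\overline\B$ is a sum of blocks of the unimodular category $\Z(\B)$, so it is unimodular. The formula for its dimension is (\ref{shimizu}).

The subcategories $\B$ and $\B^\rev$ centralize each other in $\Z(\B)$. By (\ref{shimizu}), each is the whole centralizer of the other. Hence $(\B\vee\B^\rev)'=\B\cap\B^\rev=\E$, and so $\E'=\B\vee\B^\rev$. By Lemma \ref{blocks}(2), every simple object of $\overline\B$ is therefore a composition factor of $X\ot Y$ for some simple objects $X\in\B$, $Y\in\B^\rev$. The squares of the dimensions of the composition factors of $X\ot Y$ add up to at most $d_X^2d_Y^2$. Summing over $X$ and $Y$ gives the bound.
\end{proof}

The second construction is the ribbon extension of Reshetikhin and Turaev \cite{RT} (see also \cite{K}). A finite braided tensor category $\mathcal A$ has a canonical natural automorphism $\kappa$, the double twist, which satisfies $\kappa_{X\ot Y}=(\kappa_X\ot\kappa_Y){\rm s}_{X,Y}^2$ and is the square of every ribbon structure. Let $\widetilde{\mathcal A}$ be the category of pairs $(X,\vartheta)$, where $\vartheta$ is an automorphism of $X$ with $\vartheta^2=\kappa_X$, and where morphisms commute with $\vartheta$. With the tensor product
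$$(X,\vartheta)\ot(Y,\vartheta'):=\big(X\ot Y,(\vartheta\ot\vartheta'){\rm s}_{X,Y}\big),$$
it is a ribbon category with twist $\vartheta$.

The element $\kappa$ has a square root in the finite dimensional commutative algebra $\End(\id_{\mathcal A})$. Dividing $\vartheta$ by it identifies $\widetilde{\mathcal A}$ with $\mathcal A\oplus\mathcal A$ as an abelian category. Since the forgetful functor to $\mathcal A$ is a tensor functor, it follows that
\begin{equation}\label{tilde}
\|\widetilde{\mathcal A}\|=2\|\mathcal A\|,\qquad\FPdim(\widetilde{\mathcal A})=2\FPdim(\mathcal A),
\end{equation}
and that $\widetilde{\mathcal A}$ is unimodular if $\mathcal A$ is.

Now assume that $\|\B\|\le n$. Let $\R$ be the ribbon extension of $\overline\B$, and let $\C:=\Z(\R)$. The category $\R$ is unimodular and ribbon, so its projective objects carry a nonzero two-sided modified trace \cite{GKP}. Hence $\R$ is spherical \cite{SS}, and therefore $\C$ is modular \cite{Sh2}.

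Let $\M\subset\C$ be the semisimple part of the M\"uger center of $\R$. Then $\M'=\overline\R$. By Lemma \ref{bar} and (\ref{tilde}),
$$\|\M'\|\le\|\R\|^2\le 4n^4.$$
So by Theorem \ref{modthm}, $\FPdim(\C)$ divides $2^ec_0(4n^4)$ for some $e$. Finally,
$$4\FPdim(\B)^4=\FPdim(\E_0)^2\FPdim(\C),$$
and $\FPdim(\E_0)$ is a positive integer not exceeding $n$. Thus Theorem \ref{main} holds with $c(n):=(n!)^2c_0(4n^4)$. \qed

\section{The proof of Theorem \ref{rank}}\label{proofrank}

Let $\C$ be as in Theorem \ref{rank}. Let $I_j$ be the set of composition factors of $P(\be)^{\ot j}$. Since $\be\in I_1$, these sets increase with $j$. Once two consecutive ones coincide they stabilize, so their union is $I_r$. Let $\D\subset\C$ consist of the objects whose composition factors all lie in $I_r$. As $\C$ is unimodular, $P(\be)$ is self-dual, and hence $\D$ is a tensor subcategory containing $P(\be)$. Each member of $I_r$ is a composition factor of a product of $r$ members of $I_1$. Therefore
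\begin{equation}\label{Dbound}
\|\D\|\le rb^{2r}.
\end{equation}

\begin{lemma}\label{fusion}
The centralizer $\D'$ is a fusion category.
\end{lemma}

\begin{proof}
Let $\E:=\D\cap\D'$. It is symmetric, and $P(\be)\in\D\subset\E'$. Let $X$ be a simple object of $\E_0'$. By Lemma \ref{blocks}(2), $X\in\E'$. Hence $P(X)\in\E'$, as it is a direct summand of $X\ot P(\be)$. Every object of $\E_0'$ is a quotient of a direct sum of such $P(X)$, so $\E_0'=\E'$. By (\ref{shimizu}), $\E=\E_0$ is semisimple.

The projective cover of $\be$ in $\D'$ is a quotient of $P(\be)$, so it belongs to $\D\cap\D'=\E$. Being indecomposable, it must be $\be$. Thus $\be$ is projective in $\D'$, and $\D'$ is semisimple.
\end{proof}

By Lemma \ref{fusion}, $\D'$ is a braided fusion category with at most $r$ simple objects. By \cite{BNRW,JMNR} there are only finitely many such categories, so $\FPdim(\D')$ divides a positive integer $c_1(r)$. By (\ref{Dbound}) and Theorem \ref{main}, $\FPdim(\D)$ divides $2^ec(rb^{2r})$ for some $e$. Since $\FPdim(\C)=\FPdim(\D)\FPdim(\D')$, Theorem \ref{rank} holds with $c(r,b):=c_1(r)c(rb^{2r})$. \qed

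\begin{thebibliography}{DGGPR}

\bibitem[Ba]{Ba} P. Bantay, The Frobenius-Schur indicator in conformal field theory, Phys. Lett. B 394 (1997), 87--88.

\bibitem[BN]{BN} C.-G. Bontea and D. Nikshych, Pointed braided tensor categories, in: Tensor categories and Hopf algebras, Contemp. Math. 728, AMS, 2019.

\bibitem[BNRW]{BNRW} P. Bruillard, S.-H. Ng, E. Rowell and Z. Wang, Rank-finiteness for modular categories, J. Amer. Math. Soc. 29 (2016), 857--881.

\bibitem[CKWZ]{CKWZ} L. Chang, Q. T. Kolt, Z. Wang and Q. Zhang, Modular data of non-semisimple modular categories, preprint (2024).

\bibitem[De]{De} P. Deligne, Cat\'egories tensorielles, Mosc. Math. J. 2 (2002), 227--248.

\bibitem[DGGPR]{DGGPR} M. De Renzi, A. Gainutdinov, N. Geer, B. Patureau-Mirand and I. Runkel, $3$-dimensional TQFTs from non-semisimple modular categories, Selecta Math. 28 (2022), Paper No. 42.

\bibitem[E]{E} P. Etingof, On Vafa's theorem for tensor categories, Math. Res. Lett. 9 (2002), 651--657.

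\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, Tensor categories, Math. Surveys Monogr. 205, AMS, 2015.

\bibitem[EGNO2]{EGNO2} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, Tensor categories of prime Frobenius-Perron dimension, arXiv:2612.45644.

\bibitem[EN]{EN} P. Etingof and D. Nikshych, Tensor categories of Frobenius-Perron dimension $pq$, arXiv:2612.48448.

\bibitem[GR]{GR} A. Gainutdinov and I. Runkel, Projective objects and the modified trace in factorisable finite tensor categories, Compos. Math. 156 (2020), 770--821. Numbering as in arXiv:1703.00150v2.

\bibitem[GKP]{GKP} N. Geer, J. Kujawa and B. Patureau-Mirand, Ambidextrous objects and trace functions for nonsemisimple categories, Proc. Amer. Math. Soc. 141 (2013), 2963--2978.

\bibitem[GS]{GS} S. Gelaki and D. Sebbag, On finite non-degenerate braided tensor categories with a Lagrangian subcategory, arXiv preprint (2017).

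\bibitem[JMNR]{JMNR} C. Jones, S. Morrison, D. Nikshych and E. Rowell, Rank-finiteness for $G$-crossed braided fusion categories, Transform. Groups 26 (2021), 915--927.

\bibitem[K]{K} Q. T. Kolt, On the formal ribbon extension of a quasitriangular Hopf algebra, arXiv:2412.20339.

\bibitem[L1]{L1} V. Lyubashenko, Modular transformations for tensor categories, J. Pure Appl. Algebra 98 (1995), 279--327.

\bibitem[L2]{L2} V. Lyubashenko, Invariants of $3$-manifolds and projective representations of mapping class groups via quantum groups at roots of unity, Comm. Math. Phys. 172 (1995), 467--516.

\bibitem[NS]{NS} S.-H. Ng and P. Schauenburg, Congruence subgroups and generalized Frobenius-Schur indicators, Comm. Math. Phys. 300 (2010), 1--46.

\bibitem[RT]{RT} N. Reshetikhin and V. Turaev, Ribbon graphs and their invariants derived from quantum groups, Comm. Math. Phys. 127 (1990), 1--26.

\bibitem[SS]{SS} T. Shibata and K. Shimizu, Modified traces and the Nakayama functor, Algebr. Represent. Theory 26 (2023), 513--551.

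\bibitem[Sh1]{Sh1} K. Shimizu, Non-degeneracy conditions for braided finite tensor categories, Adv. Math. 355 (2019), 106778.

\bibitem[Sh2]{Sh2} K. Shimizu, Ribbon structures of the Drinfeld center of a finite tensor category, Kodai Math. J. 46 (2023), 75--114.

\end{thebibliography}

\end{document}
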